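\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{typearea}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ce}{\mathrm{Ce}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\hBB}{h_{\mathrm{BB},\cF}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\bar}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
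\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{The sign of the Beilinson--Bloch height for Ceresa cycles of Weil type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu expressed the Beilinson--Bloch height of a generalized Ceresa cycle over a number field as an arithmetic intersection number, and conjectured that it is non-negative. We prove this for the components of a one-cycle attached to $\bigwedge^3_FH^1(B)$ and to $H^1(A')\otimes\bigwedge^2_FH^1(B)$. Here $A'$ is any abelian variety, $F=\End^0(B)$ is a CM field, and $H^1(B)$ has rank $3$, respectively $2$, over $F$, so that $B$ is not of CM type. We deduce the non-negativity of the Gross--Schoen height in a family of genus $4$ curves. For effective cycles of any dimension on any abelian variety, we also find the optimal bound for the Beilinson--Bloch height in terms of the N\'eron--Tate height.
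\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a number field, $A/K$ an abelian variety of dimension $g$, and $\bar L$ a rigidified symmetric ample line bundle on $A$ with its canonical adelic metric. On $A\times A$, put
\[
\bar Q=(p_1+p_2)^*\bar L-p_1^*\bar L-p_2^*\bar L,
\]
and let $\cF_L$ be the Fourier--Mukai transform with kernel $e^{c_1(Q)}$. To a cycle $V$ of pure dimension $d$, Gu \cite{Gu} attaches the homologically trivial cycle $\Ce(V)=\frac12(V-[-1]_*V)$ and the height
\[
\hBB(\Ce(V))=\frac{(-1)^d}{[K:\Q]}\langle\Ce(V),\cF_L\Ce(V)\rangle_{\mathrm{BB}}.
\]
The Beilinson--Bloch pairing used here exists by K\"unnemann \cite{Ku}. Gu's main theorem, which extends a formula of Zhang \cite{Zh10} for curves in their Jacobians, is the following. We always divide arithmetic intersection numbers by the degree of the number field.

\begin{thm}[{Gu \cite[Theorem 1.3]{Gu}}]\label{thm:gu}
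We have
\[
\hBB(\Ce(V))=\frac{(-1)^d}{(2d+1)!}\,\bar Q^{2d+1}\cdot[V\times V].
\]
\end{thm}

Since $\bar Q$ is not nef, the formula leaves the sign open. The arithmetic standard conjecture of Hodge type predicts it.

\begin{conj}[{\cite[Conjecture 1.1]{Gu}}]\label{conj}
The number $\hBB(\Ce(V))$ is non-negative for all $A$, $L$ and $V$.
\end{conj}

For $d=0$ and $d=g-1$ this reduces to the positivity of the N\'eron--Tate height, so the first case at issue is $d=1$. For curves of genus at least $3$ in their Jacobians, Gao and Zhang \cite{GZ} proved a height inequality on a dense open subset of moduli, which gives positivity there once the Faltings height is large. De Jong \cite{dJ} and Wilms \cite{Wi} obtained lower bounds for all curves, which miss the conjecture by a multiple of Zhang's $\varphi$-invariant. The geometric standard conjecture of Hodge type for abelian varieties was settled recently; see \cite{Mi}. It concerns intersection numbers over a field, and not heights.

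The purpose of this note is to determine the sign of certain components of Gu's intersection number for $d=1$, with no condition on the cycle or on the reduction of $A$.

Let $R=\End(A_{\bar K})\otimes\CC$. Write $\rho\mapsto\bar\rho$ for conjugation of the coefficients, and $\rho\mapsto\rho^*$ for the antilinear extension of the Rosati involution. A \emph{projector} is an element $e=e^2=e^*$ of $R$, and its \emph{rank} is $\dim eH_1(A(\CC),\CC)$. We call a nonzero projector \emph{primitive} if $eRe=\CC e$, and \emph{unitary} if in addition $eR\bar e=0$. Extend $\rho\mapsto\bar Q_\rho=(\rho\times\mathrm{id})^*\bar Q$ linearly to $R$. A decomposition of $1$ into projectors then splits the intersection number in Theorem~\ref{thm:gu} into components.

\begin{thm}[Main Theorem]\label{thm:main}
Let $V$ be any one-cycle on $A$, and let $e$ be a unitary projector.
\begin{itemize}
\item[(1)] If $e$ has rank $3$, then
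\[
-\bar Q_e^{\,3}\cdot[V\times V]\geq0.
\]
\item[(2)] If $e$ has rank $2$, then for every projector $e'$, of any rank,
\[
-\bar Q_e^{\,2}\cdot\bar Q_{e'}\cdot[V\times V]\geq0.
\]
\end{itemize}
\end{thm}

\begin{expl}\label{expl:weil}
Let $A=A'\times B$ with a product polarization. Suppose that $F=\End^0(B_{\bar K})$ is a CM field and that $m=\dim_FH^1(B(\CC),\Q)$ is $2$ or $3$. The factor $A'$ is arbitrary, and may be zero. Each embedding $\tau:F\to\CC$ defines a unitary projector $e_\tau$ of rank $m$.

We say that $z\in\Ch^{g-1}(A)$ is \emph{of Weil type} if $z=\sum_\tau z_\tau$ in $\Ch^{g-1}(A_{\bar K})\otimes\CC$, with
\[
([t]\times u)_*z_\tau=t^{3-m}\tau(u)^m z_\tau
\qquad\text{for all nonzero }t\in\Z,\ u\in\End(B_{\bar K}).
\]
These are the characters occurring in $\bigwedge_F^3H^1(B)$ when $m=3$, and in $H^1(A')\otimes\bigwedge^2_FH^1(B)$ when $m=2$.
\end{expl}

Write $V_1$ for the component of Beauville degree $1$ of a cycle $V$, and $\Lambda$ for the lowering operator of the $\mathfrak{sl}_2$-action on Chow groups \cite{Be10}.

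\begin{cor}\label{cor:weil}
In the setting of Example~\ref{expl:weil}, let $V$ be a cycle of any dimension $d\geq1$ such that $V_1=\Lambda^{d-1}z$ with $z$ of Weil type. Then $\hBB(\Ce(V))\geq0$.
\end{cor}

\begin{rmk}
If $F$ acts on $B$ with signature $(m,0)$ at some place, the Hodge structures above have a nonzero part of type $(3,0)$, provided $A'\neq0$ when $m=2$. They are then not Tate twists of the $H^1$ of an abelian variety. The determinant $\bigwedge_F^mH^1(B)$ is a Hodge structure of CM type, but relating it algebraically to a CM abelian variety would be a case of the Hodge conjecture. We use no such correspondence.
\end{rmk}

As an application, we obtain Conjecture~\ref{conj} for the whole Ceresa cycle in a family of curves.

\begin{cor}\label{cor:curves}
Let $t\in\bar\Q\setminus\{0,1\}$, and let $C$ be the genus $4$ curve $y^5=x(x-1)(x-t)$, embedded in its Jacobian using the point at infinity. Assume that the Jacobian is not of CM type. Then $\hBB(\Ce(C))\geq0$. Equivalently, the Gross--Schoen height of $C$ is non-negative. In the notation of \cite{Zh10}, this says that
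\[
\omega_a^2\geq\frac23\sum_v\varphi(C_v)\log N(v).
\]
\end{cor}

The coefficient $\frac23=\frac{2g-2}{2g+1}$ is the one predicted in \cite{Zh10}. For comparison, the coefficient obtained in \cite{Wi} in arbitrary genus is $\frac{g-1}{2g+1}$.

We do not prove Conjecture~\ref{conj} in general; Remark~\ref{rmk:limit} shows where our argument stops. For arbitrary $A$ and $d$ we have the following two-sided estimate. For a nonzero effective cycle $V$ of dimension $d$, let
\[
h_{\bar L}(V)=\frac{\bar L^{d+1}\cdot[V]}{(d+1)\deg_L(V)}
\]
be its N\'eron--Tate height.

\begin{thm}\label{thm:bound}
For every nonzero effective cycle $V$ of pure dimension $d$ on any abelian variety,
\[
|\hBB(\Ce(V))|\leq2\Bigl(\frac{\deg_L(V)}{d!}\Bigr)^2h_{\bar L}(V).
\]
Translates of abelian subvarieties give equality, so the constant is optimal for every $d$.
\end{thm}

The proof of Theorem~\ref{thm:main} imitates Tate's limiting argument. From a one-cycle on which the intersection number has the wrong sign, we build a new effective one-cycle by choosing small divisors on products of two curves and adding the coordinates. In a scale-invariant normalization, its N\'eron--Tate height is smaller by a controlled amount. Repeating this would produce an effective cycle of negative N\'eron--Tate height.

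The small divisors come from Zhang's theorem \cite{Zh95}. In rank $2$ they are taken in a small perturbation of a nef bundle, as in the variational method of Szpiro--Ullmo--Zhang \cite{SUZ} and Yuan \cite{Yu}. Our way of computing on products of curves follows de Jong \cite{dJ} and Wilms \cite{Wi}.

\subsection{Conventions}
Varieties are projective and integral over $\bar K$, and curves are smooth. We enlarge $K$ whenever necessary. Chow groups have rational coefficients unless stated otherwise. On a variety of dimension $p$, a product of $p+1$ adelic line bundles denotes their normalized arithmetic intersection number, and $\deg$ of a product of $p$ of them denotes the geometric intersection number. We omit bars on adelic line bundles other than $\bar L$ and $\bar Q$.

\section{Notations}\label{sec:notation}
\subsection{Adelic line bundles and small sections}
We use integrable adelic line bundles \cite{Zh95,YZ}, with real or complex coefficients. All the nef bundles below are non-negative combinations of pullbacks of $\bar L$, or limits of these in a finite-dimensional space. Their geometric and arithmetic intersection numbers are non-negative.

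Suppose that a multilinear form $\delta$ is non-negative on nef bundles, and that $N_a\pm F_a$ are nef for all $a$. Writing $F_a=\frac12(N_a+F_a)-\frac12(N_a-F_a)$ and expanding, we get
\begin{equation}\label{eq:domination}
|\delta(F_1,\dots,F_p)|\leq\delta(N_1,\dots,N_p).
\end{equation}

For a nonzero section $s$ of an adelic line bundle $D$ on a variety $Z$, put
\[
\ell(s)=\frac1{[K:\Q]}\sum_v\log\|s\|_{v,\sup},
\]
with the usual multiplicities at the places $v$. We need three standard results.
\begin{itemize}
\item[(a)] The induction formula \cite{CLT} implies that, for nef $N_1,\dots,N_p$ with $p=\dim Z$,
\[
N_1\cdots N_p\cdot[\dv s]\leq D\,N_1\cdots N_p+\ell(s)\deg(N_1\cdots N_p).
\]
\item[(b)] Let $D$ be a nef adelic $\Q$-line bundle on a surface, with ample underlying bundle. For every $\eps>0$, some positive multiple $bD$ has a nonzero section $s$ with
\[
\frac{\ell(s)}b\leq-\frac{D^3}{3\deg(D^2)}+\eps;
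\]
see \cite[\S1]{Zh95}.
\item[(c)] A real integrable adelic line bundle $N$ of degree zero on a curve satisfies $N^2\leq0$. This is the arithmetic Hodge index theorem of Faltings and Hriljac; see \cite{YZ17} for the adelic form.
\end{itemize}

\subsection{Poincar\'e bundles with complex coefficients}
For a variety $Z$, the space $\cM(Z)=\Mor(Z,A)\otimes\CC$ is a left $R$-module. For morphisms $f,f':Z\to A$ put $(f|f')=(f,f')^*\bar Q$. This is symmetric and biadditive. Extend it to $\cM(Z)$, linearly in $f$ and antilinearly in $f'$. Then
\[
(f'|f)=\bar{(f|f')}=(\bar f\,|\,\bar{f'}),\qquad(\rho f|f')=(f|\rho^*f').
\]
In particular, $\bar Q_e=(ep_1|ep_2)$ for a projector $e$.

We write $|f|^2=(f|f)$. It equals $2f^*\bar L$ when $f$ is a morphism, and $|\Re f|^2+|\Im f|^2$ in general. Hence $|f|^2$ is nef. On a curve, the positivity of the Rosati involution shows that $\deg|f|^2=0$ only if $f$ is constant, that is, $f\in A(\bar K)\otimes\CC$.

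\begin{lemma}\label{lem:contraction}
Let $C$ be a curve, $e$ a primitive projector of rank $m$, and $x\in e\cM(C)$. Let $Z$ be a smooth variety and $u,v\in e\cM(Z)$. Then the Deligne pairing for $C\times Z\to Z$ satisfies
\[
\bigl\langle(u|x),(x|v)\bigr\rangle=-\frac{\deg|x|^2}{m}\,(u|v).
\]
If $e$ is unitary, then also $\bigl\langle(x|u),(x|v)\bigr\rangle=0$.
\end{lemma}
\begin{proof}
For morphisms $f,f':C\to A$, consider the Deligne pairing of $(p_1|f')$ and $(f|p_2)$ along $C\times A^2\to A^2$. It is trivial on both axes, so its underlying $\Q$-line bundle is $-(\theta\times\mathrm{id})^*Q$ for a unique $\theta=\theta(f,f')\in\End^0(A_{\bar K})$. Pullback by $[2]$ multiplies the adelic bundle by $4$, so its metric is the canonical one. By base change and sesquilinearity,
\begin{equation}\label{eq:theta}
\bigl\langle(u|f'),(f|v)\bigr\rangle=-(\theta(f,f')u\,|\,v)
\end{equation}
for all $f,f'\in\cM(C)$ and $u,v\in\cM(Z)$. Uniqueness gives $\theta(\rho f,\rho'f')=\rho\,\theta(f,f')\rho'^*$.

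We compute the trace of $\theta(f,f')$ on $H_1$, taking $f,f'$ to be morphisms. In a basis $(\xi_a)$ of $H^1$, write $c_1(Q)=\sum E_{ab}\,p_1^*\xi_a\wedge p_2^*\xi_b$, with $E$ antisymmetric and invertible. Put $I_{ab}=\int_Cf'^*\xi_a\wedge f^*\xi_b$. In cohomology, \eqref{eq:theta} reads $EIE=-\theta^{\mathsf t}E$. Thus
\[
\tr\theta(f,f')=-\tr(EI)=\sum_{a,b}E_{ab}I_{ab}=\deg(f|f').
\]
Now $\theta(x,x)$ lies in $eRe=\CC e$ and has trace $\deg|x|^2$, which proves the first formula. For the second, write $(x|u)=(\bar u|\bar x)$ and observe that $\theta(x,\bar x)\in eR\bar e=0$.
\end{proof}

The next lemma is an adelic form of the admissibility in \cite[\S3]{Gu}, and we borrow Gu's scaling argument for its proof.

\begin{lemma}\label{lem:flat}
Let $S$ be a surface, and let $s$ be a nonzero section of an integrable adelic line bundle $D$ on $S$. Let $C$ be a curve. For $a=1,2,3$, take $u_a\in\cM(S)$ and $f_a\in\cM(C)$. Then
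\[
\prod_{a=1}^3(u_a|f_a)\cdot[\dv s\times C]=D\cdot\prod_{a=1}^3(u_a|f_a)\cdot[S\times C].
\]
\end{lemma}
\begin{proof}
For adelic bundles on $S\times C$, define
\[
\delta(N_1,N_2,N_3)=D\,N_1N_2N_3-N_1N_2N_3\cdot[\dv s\times C].
\]
The trilinear forms $\deg$ and $\delta+\ell(s)\deg$ are non-negative on nef bundles, the latter by (a). Both vanish when two arguments come from $C$ and the third comes from $C$ or $S$.

Put $F_a=2\Re(u_a|f_a)$ and $N_a=t^{-1}|u_a|^2+t|f_a|^2$, with $t>0$. Then
\[
N_a\pm F_a=|t^{-1/2}u_a\pm t^{1/2}f_a|^2
\]
is nef. Both forms are $O(1/t)$ on $(N_1,N_2,N_3)$ as $t\to\infty$. By \eqref{eq:domination}, they vanish on $(F_1,F_2,F_3)$, and hence so does $\delta$. Replacing $u_a$ by $iu_a$ handles the imaginary parts.
\end{proof}

A rational function on a surface is a quotient of two sections of the same line bundle. Consequently, the numbers in Theorem~\ref{thm:main} depend only on the rational equivalence class of $V$.

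\section{The doubling construction}\label{sec:doubling}
Fix a unitary projector $e$ of rank $m\in\{2,3\}$. If $m=2$, fix also a primitive projector $e'$, of rank $n$. If $m=3$, put $e'=0$ and $n=0$, and disregard the quantities $\alpha,k,l$ below.

\begin{defn}
A \emph{configuration} is a finite formal sum $\Gamma=\sum_jc_j(C_j,x_j,y_j)$, where $c_j\in\RR_{>0}$, each $C_j$ is a curve, $x_j\in e\cM(C_j)$ and $y_j\in e'\cM(C_j)$. Its $j$-th summand has degrees and heights
\begin{gather*}
\beta_j=\frac{c_j}m\deg|x_j|^2,\qquad\alpha_j=\frac{c_j}n\deg|y_j|^2,\\
h_j=c_j\,|x_j|^2\cdot|x_j|^2,\qquad k_j=c_j\,|x_j|^2\cdot|y_j|^2,\qquad l_j=c_j\,|y_j|^2\cdot|y_j|^2.
\end{gather*}
Their sums over $j$ are denoted by $\beta,\alpha,h,k,l$. For two configurations, put
\[
q(\Gamma,\Gamma')=-\sum_{j,j'}c_jc'_{j'}\,(x_j|x'_{j'})^m(y_j|y'_{j'})^{3-m}\cdot[C_j\times C'_{j'}].
\]
\end{defn}

All the degrees and heights are non-negative. The pairing $q$ is hermitian, so $q=q(\Gamma):=q(\Gamma,\Gamma)$ is real. We aim to show that $q\geq0$.

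A summand with $\beta_j=0$ has constant $x_j$, so it contributes nothing to $h$ or to the pairing $q$. If $m=2$, a summand with $\alpha_j=0$ contributes nothing to $q$ either, because $\deg\bigl((x_j|x'_{j'})^2\bigr)=0$ by Lemma~\ref{lem:contraction}. Thus $q\neq0$ implies $\alpha,\beta>0$.

Let $G$ be the group of cube roots of unity if $m=3$, and of seventh roots of unity if $m=2$. Let $\zeta\in G$ act by $(x,y)\mapsto(\zeta x,\zeta^{-2}y)$. Replacing every summand by the average of its $G$-translates changes neither $\beta,\alpha,h,k,l$ nor the pairing $q$.

Call $\Gamma$ \emph{prepared} if it is such an average, all $\beta_j$ are positive, and
\[
\alpha=\beta=1,\qquad q=-1.
\]
Any configuration with $q<0$ can be prepared. It suffices to delete the summands with $\beta_j=0$, to rescale the $c_j$, the $x_j$ and the $y_j$ by three positive constants, and to average.

For the rest of this section, let $\Gamma$ be prepared. Let $\Gamma_1=\Gamma$, and obtain $\Gamma_2$ from $\Gamma$ by multiplying all $x_j$ by a fixed $m$-th root of $i$. Then
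\begin{equation}\label{eq:twist}
q(\Gamma_2,\,\cdot\,)=i\,q(\Gamma,\,\cdot\,),\qquad q(\Gamma_1,\Gamma_2)=i.
\end{equation}
We work on $\Gamma_1\times\Gamma_2=\sum c_jc_{j'}[C_j\times C_{j'}]$. From here on, $x_1,y_1$ and $x_2,y_2$ denote the coordinates on the two factors. Intersection numbers are summed over all the surfaces, with their weights. A subscript $jj'$ indicates the weighted contribution of one surface. Set
\begin{gather*}
X_a=|x_a|^2,\qquad P=(x_1|x_2),\qquad P'=(x_2|x_1),\\
Y_a=|y_a|^2,\qquad U=(y_1|y_2),\qquad U'=(y_2|y_1).
\end{gather*}
For $|\omega|=1$, we have the nef bundles
\begin{align*}
X(\omega)&=|x_1+\omega x_2|^2=X_1+X_2+\bar\omega P+\omega P',\\
Y(\omega)&=|y_1+\omega y_2|^2=Y_1+Y_2+\bar\omega U+\omega U'.
\end{align*}

\begin{lemma}\label{lem:table}
On each surface, and for every $\omega$,
\begin{equation}\label{eq:volume}
\deg(X(\omega)^2)_{jj'}=2m(m-1)\beta_j\beta_{j'}>0.
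\end{equation}
Put $w_{ab}=\Re(\omega_a\bar\omega_b)$ and $w=\Im(\omega_1\omega_2\omega_3)$. If $m=3$, then
\[
X(\omega_1)X(\omega_2)X(\omega_3)=\bigl(18-4(w_{12}+w_{13}+w_{23})\bigr)h-2w.
\]
If $m=2$, then
\begin{align*}
X(\omega_1)X(\omega_2)X(\omega_3)&=\bigl(12-4(w_{12}+w_{13}+w_{23})\bigr)h,\\
X(\omega_1)X(\omega_2)Y(\omega_3)&=2nh+(8-4w_{12})k-2w,\\
X(\omega_1)Y(\omega_2)Y(\omega_3)&=4l+(4n-4w_{23})k.
\end{align*}
\end{lemma}
\begin{proof}
On a single surface, $\deg(X_1X_2)_{jj'}=m^2\beta_j\beta_{j'}$. The bundles $P,P'$ have degree zero on the fibers of both projections. Lemma~\ref{lem:contraction} gives $\deg(PP')_{jj'}=-m\beta_j\beta_{j'}$ and $\deg(P^2)_{jj'}=\deg(P'^2)_{jj'}=0$. This proves \eqref{eq:volume}.

Now expand the triple products into monomials. The action of $\zeta\in G$ on $\Gamma_1$ fixes $X_a,Y_a$ and multiplies $P,P',U,U'$ by $\zeta,\zeta^{-1},\zeta^{-2},\zeta^2$. Only invariant monomials survive in the sum over all surfaces. These are of three kinds.

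First, there are monomials in the $X_a$ and $Y_a$ alone. Such a monomial is zero if all its factors come from one curve. Otherwise it is a height times a degree, as in $X_1^2X_2=mh$ or $X_1Y_1Y_2=nk$.

Second, there are the products of $PP'$ or $UU'$ with one of the $X_a,Y_a$. Take the Deligne pairing along the curve on which the last factor does not depend. Since $\alpha=\beta=1$, Lemma~\ref{lem:contraction} gives
\[
X_aPP'=-h,\qquad Y_aPP'=X_aUU'=-k.
\]

Third, there are $P^mU^{3-m}$ and its conjugate. By \eqref{eq:twist}, $P^mU^{3-m}=-i$. When these two monomials occur, they contribute
\[
2\Re(-i\,\bar{\omega_1\omega_2\omega_3})=-2w.
\]
Adding the three kinds of terms gives the formulas.
\end{proof}

We shall cut $\Gamma_1\times\Gamma_2$ by small sections of
\[
D=X(i)+rY(i),
\]
where $r\geq0$ is a parameter, equal to $0$ if $m=3$. Put
\[
\nu=m+rn,\qquad\sigma=m+r,\qquad\mu_{jj'}=\frac{(D^3)_{jj'}}{3\deg(D^2)_{jj'}}\geq0.
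\]
The denominators are positive by \eqref{eq:volume}.

\begin{prop}\label{prop:doubling}
There are configurations $\Gamma^\eps$, for $\eps>0$, such that as $\eps\to0$,
\begin{gather}
\alpha(\Gamma^\eps)\to2\nu,\qquad\beta(\Gamma^\eps)\to2\nu,\qquad q(\Gamma^\eps)\to-2(\nu+\sigma)^2,\label{eq:new-degrees}\\
h(\Gamma^\eps)\leq D\,X(1)^2-\sum_{j,j'}\mu_{jj'}\deg(X(i)^2)_{jj'}+o(1),\label{eq:new-h}\\
k(\Gamma^\eps)\leq D\,X(1)Y(1)+o(1).\label{eq:new-k}
\end{gather}
\end{prop}
\begin{proof}
Write $x_j$ and $y_j$ as complex combinations of finitely many morphisms $C_j\to A$, and let $H$ be the sum of the bundles $|f|^2$ over these morphisms. Use the same $H$ along each $G$-orbit of summands, and for both $\Gamma_1$ and $\Gamma_2$. Its degree on each curve is positive. Let $H_1,H_2$ be its two pullbacks, and put
\[
D_\eps=D+\eps(H_1+H_2),\qquad\nu_\eps=\nu+\eps\sum_jc_j\deg(H|_{C_j}).
\]

On a surface $C_j\times C_{j'}$, we have $D_\eps=\sum M_{ab}(f_a|f_b)$, where the $f_a$ are morphisms and $M$ is a real positive definite symmetric matrix. We can write $M$ as a convex combination of rational positive definite matrices arbitrarily close to $M$. Each of these defines a nef adelic $\Q$-line bundle with ample underlying bundle. Apply (b) to each of them. Let $W_{jj'}$ be the corresponding convex combination of the effective divisors $b^{-1}\dv s$.

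Define $\Gamma^\eps$ to be the cycle $\sum c_jc_{j'}W_{jj'}$, with its components normalized, and with coordinates
\[
x=x_1+x_2,\qquad y=y_1+y_2.
\]
If the rational matrices are close enough to $M$, then (a) and (b) give, for $N,N'\in\{X(1),Y(1)\}$,
\[
NN'\cdot[\Gamma^\eps]\leq D\,NN'-\sum_{j,j'}\mu_{jj'}\deg(NN')_{jj'}+o(1).
\]
This proves \eqref{eq:new-k}. It also proves \eqref{eq:new-h}, because $\deg(X(1)^2)_{jj'}=\deg(X(i)^2)_{jj'}$ by \eqref{eq:volume}.

Next, $m\beta(\Gamma^\eps)=\deg(D_\eps X(1))$. The only invariant monomial here that involves $P,P',U$ or $U'$ is $PP'$, and its coefficient is $i-i=0$. Hence $\beta(\Gamma^\eps)=2\nu_\eps$. In the same way, $\alpha(\Gamma^\eps)=2\nu_\eps$.

It remains to compute $q$. Let $\Gamma_3$ be any configuration, with coordinates $x_3,y_3$, and write $P_a=(x_a|x_3)$ and $U_a=(y_a|y_3)$ for $a=1,2$. By Lemma~\ref{lem:flat},
\[
q(\Gamma^\eps,\Gamma_3)=-D_\eps\,(P_1+P_2)^m(U_1+U_2)^{3-m}\cdot[\Gamma_1\times\Gamma_2\times\Gamma_3].
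\]
Again, only the monomials invariant under the actions of $G$ on $\Gamma_1$ and on $\Gamma_2$ survive. We go through the terms of $D_\eps$.
\begin{itemize}
\item The term $X_2+rY_2+\eps H_2$ must be multiplied by $P_1^mU_1^{3-m}$ or by $P_2^mU_2^{3-m}$. The second product is pulled back from a surface, so it vanishes. The first contributes $\nu_\eps\,q(\Gamma_1,\Gamma_3)$.
\item The term $-iP$ must be multiplied by $m\,P_2P_1^{m-1}U_1^{3-m}$. By Lemma~\ref{lem:contraction}, the Deligne pairing of $P$ and $P_2$ along $\Gamma_2$ is $-P_1$. The contribution is $im\,q(\Gamma_1,\Gamma_3)$.
\item If $m=2$, the term $-irU$ must be multiplied by $P_1^2U_2$. It contributes $ir\,q(\Gamma_1,\Gamma_3)$ for the same reason.
\end{itemize}
The other terms of $D_\eps$ are obtained by exchanging the indices $1,2$ and replacing $i$ by $-i$. Using \eqref{eq:twist}, we find
\begin{align*}
q(\Gamma^\eps,\Gamma_3)&=(\nu_\eps+i\sigma)\,q(\Gamma_1,\Gamma_3)+(\nu_\eps-i\sigma)\,q(\Gamma_2,\Gamma_3)\\
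&=(1+i)(\nu_\eps+\sigma)\,q(\Gamma,\Gamma_3).
\end{align*}
Apply this with $\Gamma_3=\Gamma^\eps$ and with $\Gamma_3=\Gamma$. Since the pairing is hermitian and $q(\Gamma)=-1$, we obtain $q(\Gamma^\eps)=-2(\nu_\eps+\sigma)^2$.
\end{proof}

\section{Proof of the main theorem}
The algebra $R$ is a finite-dimensional $C^*$-algebra, so every projector is a sum of primitive ones. We may therefore assume in (2) that $e'$ is primitive.

Write $V=\sum a_j(\iota_j)_*[C_j]$, with curves $\iota_j:C_j\to A$ and $a_j\neq0$. Let $s_j$ be the sign of $a_j$. The configuration
\[
\Gamma=\sum_j|a_j|\,(C_j,\,s_je\iota_j,\,s_je'\iota_j)
\]
satisfies $q(\Gamma)=-\bar Q_e^{\,m}\bar Q_{e'}^{\,3-m}\cdot[V\times V]$. So it is enough to show that no configuration has $q<0$.

\subsection{Rank three}
For a configuration with $q<0$, define
\[
\mathsf h=\frac{\beta h}{|q|}\geq0.
\]
This is unchanged when the configuration is prepared. Let $\Gamma$ be prepared, so that $\mathsf h(\Gamma)=h$. Here $D=X(i)$ and $\nu=\sigma=3$. Lemma~\ref{lem:table} gives
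\[
D\,X(1)^2=14h-2,\qquad D^3=6h+2.
\]
The sum in \eqref{eq:new-h} is exactly $D^3/3$. Therefore
\[
h(\Gamma^\eps)\leq12h-\frac83+o(1),\qquad\beta(\Gamma^\eps)\to6,\qquad q(\Gamma^\eps)\to-72.
\]
It follows that
\[
\mathsf h(\Gamma^\eps)\leq\mathsf h(\Gamma)-\frac29+o(1).
\]
Thus every configuration with $q<0$ gives another one with $q<0$ whose invariant $\mathsf h$ is smaller by at least $1/5$. This contradicts $\mathsf h\geq0$, and proves Theorem~\ref{thm:main}(1).

\subsection{Rank two}
For a configuration with $q<0$, we now define
\[
\mathsf h=\frac{\alpha h}{|q|}\geq0,\qquad\mathsf k=\frac{\beta k}{|q|}\geq0.
\]
Both are unchanged by rescaling the $c_j$, the $x_j$ and the $y_j$ by three positive constants. In this case the decrease of $\mathsf h$ in one step is only of order $1/\mathsf k$. The point is that $\mathsf k$ grows at most linearly.

\begin{prop}\label{prop:step}
There is a constant $c\geq1$, depending only on $n$, with the following property. Let $T\geq M\geq1$ and $0<r\leq1/T$. Suppose that $q(\Gamma)<0$, $\mathsf h(\Gamma)\leq M$ and $\mathsf k(\Gamma)\leq T$. Then there is a configuration $\Gamma'$ with $q(\Gamma')<0$ and
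\[
\mathsf h(\Gamma')\leq\mathsf h(\Gamma)-\frac r2+cMTr^2,\qquad\mathsf k(\Gamma')\leq T+cM.
\]
\end{prop}
\begin{proof}
All implied constants depend only on $n$. Deleting the summands with $\beta_j=0$ does not increase $\mathsf h$ or $\mathsf k$. After rescaling, we have $\alpha=\beta=1$, $q=-1$, $h\leq\mathsf h(\Gamma)$ and $k\leq T$.

We first balance the summands. For $\lambda>0$, the substitution
\[
c_j(C_j,x_j,y_j)\longmapsto\lambda^{-2}c_j(C_j,\lambda^{1/2}x_j,\lambda y_j)
\]
preserves $\alpha_j$, $h_j$ and the pairing $q$. It divides $\beta_j$ by $\lambda$ and multiplies $k_j$ by $\lambda$. Put
\[
b_j=\sqrt{\beta_jk_j/T}+(\alpha_j+\beta_j)/T,\qquad b=\sum_jb_j.
\]
By the Cauchy--Schwarz inequality, $b\leq1+2/T\leq3$. Apply the substitution with $\lambda=b\beta_j/b_j$. The new $\beta_j$ is $b_j/b$, so we still have $\beta=1$. Before the substitution we had $\beta_jk_j\leq Tb_j^2$ and $\alpha_j\leq Tb_j$. Afterwards, therefore, $k_j\leq b^2T\beta_j$ and $\alpha_j\leq bT\beta_j$. Averaging over $G$ gives a prepared configuration with
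\begin{equation}\label{eq:balanced}
h\leq\mathsf h(\Gamma)\leq M,\qquad k\leq T+8,\qquad\alpha_j\leq3T\beta_j,\qquad k_j\leq9T\beta_j.
\end{equation}

The bundle $n\alpha_j|x_j|^2-2\beta_j|y_j|^2$ has degree zero on $C_j$. By (c),
\[
n^2\alpha_j^2h_j+4\beta_j^2l_j\leq4n\alpha_j\beta_jk_j.
\]
Hence $l_j\leq n\alpha_jk_j/\beta_j\leq9nT\alpha_j$, and so $l\leq9nT$.

We next estimate the sum in \eqref{eq:new-h}. Write
\[
E_{jj'}=(X(i)^2Y(i))_{jj'}\geq0,\qquad\gamma_{jj'}=\frac{\alpha_j}{\beta_j}+\frac{\alpha_{j'}}{\beta_{j'}}.
\]
The bundles $2(X_1+X_2)-X(i)=X(-i)$ and $2(Y_1+Y_2)-Y(i)=Y(-i)$ are nef. This gives
\begin{align*}
\deg(X(i)Y(i))_{jj'}&\leq8n(\alpha_j\beta_{j'}+\alpha_{j'}\beta_j),\\
\deg(Y(i)^2)_{jj'}&\leq8n^2\alpha_j\alpha_{j'},\\
E_{jj'}&=O(h_j\alpha_{j'}+h_{j'}\alpha_j+k_j\beta_{j'}+k_{j'}\beta_j).
\end{align*}
Since $\deg(X(i)^2)_{jj'}=4\beta_j\beta_{j'}$ and $r\alpha_j\leq3\beta_j$, the first two bounds imply
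\[
\deg(D^2)_{jj'}\leq\bigl(1+O(r\gamma_{jj'})\bigr)\deg(X(i)^2)_{jj'}.
\]
By nefness, $(D^3)_{jj'}\geq3rE_{jj'}$. Using $1/(1+t)\geq1-t$ for $t\geq0$, we obtain
\[
\mu_{jj'}\deg(X(i)^2)_{jj'}\geq rE_{jj'}-O(r^2\gamma_{jj'}E_{jj'}).
\]
Now \eqref{eq:balanced} gives
\[
\gamma_{jj'}h_j\alpha_{j'}\leq6Th_j\alpha_{j'},\qquad
\gamma_{jj'}k_j\beta_{j'}\leq9T(\alpha_j\beta_{j'}+\alpha_{j'}\beta_j).
\]
Thus $\sum\gamma_{jj'}E_{jj'}=O(MT)$, and
\[
\sum_{j,j'}\mu_{jj'}\deg(X(i)^2)_{jj'}\geq r\,X(i)^2Y(i)-O(MTr^2).
\]

Lemma~\ref{lem:table} gives
\begin{align*}
X(i)X(1)^2&=8h,\\
X(1)^2Y(i)&=2nh+4k-2,\\
X(i)^2Y(i)&=2nh+4k+2.
\end{align*}
In \eqref{eq:new-h}, the terms $2nh+4k$ cancel, and we are left with
\[
h(\Gamma^\eps)\leq8h-4r+O(MTr^2)+o(1).
\]
Similarly, by \eqref{eq:new-k}, Lemma~\ref{lem:table} and $rT\leq1$,
\begin{align*}
k(\Gamma^\eps)&\leq(2nh+8k-2)+r(4l+4nk)+o(1)\\
&\leq8T+O(M)+o(1).
\end{align*}
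Finally, by \eqref{eq:new-degrees}, both $\alpha(\Gamma^\eps)/|q(\Gamma^\eps)|$ and $\beta(\Gamma^\eps)/|q(\Gamma^\eps)|$ tend to
\[
\frac{\nu}{(\nu+\sigma)^2}\leq\frac1{4\sigma}<\frac18.
\]
Since $h(\Gamma^\eps)$ and $k(\Gamma^\eps)$ are non-negative, $\Gamma'=\Gamma^\eps$ has the required properties for a suitable $c$ and all small $\eps$.
\end{proof}

Suppose now that $q(\Gamma^{(0)})<0$. Choose $T_0\geq M\geq1$ with $\mathsf h(\Gamma^{(0)})\leq M$ and $\mathsf k(\Gamma^{(0)})\leq T_0$. For integers $t\geq0$, put
\[
T_t=T_0+cMt,\qquad r_t=\frac1{4cMT_t}.
\]
By induction, Proposition~\ref{prop:step} produces configurations $\Gamma^{(t)}$ with $q<0$ and
\[
\mathsf k(\Gamma^{(t)})\leq T_t,\qquad\mathsf h(\Gamma^{(t+1)})\leq\mathsf h(\Gamma^{(t)})-\frac{r_t}4.
\]
The series $\sum r_t$ diverges, which contradicts $\mathsf h\geq0$. This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}\label{rmk:limit}
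For a unitary projector of rank $m>3$, the computation made in rank three multiplies $\mathsf h$ by $4m^2/(m+3)^2>1$ before subtracting a constant, so the descent fails. We also used $eR\bar e=0$ in an essential way, in \eqref{eq:volume}. In particular, Theorem~\ref{thm:main} says nothing when $\End(A_{\bar K})=\Z$.
\end{rmk}

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:weil}]
Let $e'$ be the projector onto $A'$, so that $\bar Q=\bar Q_{e'}+\sum_\tau\bar Q_{e_\tau}$. Pullback by $\phi=[t]\times u$ in the first variable multiplies $\bar Q_{e'}$ by $t$ and $\bar Q_{e_\tau}$ by $\tau(u)$. Distinct monomials in $t$ and the $\tau(u)$ are distinct functions of $(t,u)$. By the projection formula, the only cubic monomial in these bundles that can be nonzero on $z_\tau\times z$ is $\bar Q_{e_\tau}^{\,m}\bar Q_{e'}^{\,3-m}$. Theorems~\ref{thm:gu} and~\ref{thm:main} now give
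\[
\hBB(\Ce(z))=-\frac16\binom3m\sum_\tau\bar Q_{e_\tau}^{\,m}\bar Q_{e'}^{\,3-m}\cdot[z\times z]\geq0.
\]

We claim that $c_1(L)\cdot z=0$. Indeed, $2\bar L$ is the sum of the bundles $|e'|^2$ and $|e_{\tau'}|^2$, on which $\phi^*$ acts by $t^2$ and $|\tau'(u)|^2$. The product of $z_\tau$ with any one of them lies in $\Ch^g_1(A_{\bar K})\otimes\CC=A(\bar K)\otimes\CC$; see \cite{Be86}. On this product, $\phi_*$ acts by $t^{1-m}\tau(u)^m$ or by $t^{3-m}\tau(u)^m/|\tau'(u)|^2$. But the only characters occurring in $A(\bar K)\otimes\CC$ are $t$ and the embeddings of $F$. So the product is zero.

We may assume $z\neq0$, so that $g\geq3$. By the Lefschetz decomposition \cite{Be10}, the claim implies $z=c_1(L)^{g-3}z_0$, with $z_0\in\Ch^2_1(A)$ primitive. Then $\Lambda^{d-1}z$ is zero or a rational multiple of $c_1(L)^{g-2-d}z_0$. Gu shows in \cite[\S5]{Gu} that $\hBB(\Ce(V))$ depends only on $V_1$. He also shows that the heights of the classes $c_1(L)^az_0$, for $0\leq a\leq g-3$, are positive multiples of one and the same number. They are therefore all non-negative.
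\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Let $A$ be the Jacobian of $C$. Fix a primitive fifth root of unity $\zeta$, and let $\phi$ be the automorphism of $A$ induced by $y\mapsto\zeta y$. It preserves the polarization and the cycle $C\subset A$. Put $F=\Q(\phi)$. Then $1=e_1+\dots+e_4$, where $e_a$ is the projector of rank $2$ on which $\phi$ acts by $\zeta^a$.

We check that each $e_a$ is unitary. The commutant of $F$ in $\End^0(A_{\bar K})$ is a semisimple $F$-subalgebra of $M_2(F)$. If it were larger than $F$, it would contain a commutative semisimple algebra of dimension $8$ over $\Q$, and $A$ would be of CM type. So it equals $F$, and $e_aRe_a=\CC e_a$.

Suppose that $e_aR\bar e_a\neq0$. Then there is a nonzero $\rho\in\End^0(A_{\bar K})$ with $\rho\phi=\phi^{-1}\rho$. The element $\rho^*\rho$ is nonzero and lies in $F$, so $\rho$ is invertible. Hence $\zeta$ and $\zeta^{-1}$ occur with the same multiplicity in $H^0(C,\Omega^1)$. But this space has the basis
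\[
dx/y^4,\qquad x\,dx/y^4,\qquad dx/y^3,\qquad dx/y^2,
\]
with eigenvalues $\zeta,\zeta,\zeta^2,\zeta^3$. This is a contradiction.

Since $\phi_*[C]=[C]$, the number $\bar Q_{e_a}\bar Q_{e_b}\bar Q_{e_c}\cdot[C\times C]$ vanishes unless $5$ divides $a+b+c$. Three distinct elements of $\{1,2,3,4\}$ have sum $6$, $7$, $8$ or $9$. So two indices agree in every term that survives, and Theorem~\ref{thm:main}(2) applies to it. Thus $-\bar Q^3\cdot[C\times C]\geq0$, which is the first assertion by Theorem~\ref{thm:gu}.

The divisor of $dx/y^4$ is $6\infty$, so the base point is the canonical one. The equivalent statements follow from \cite[Theorems 1.3.1 and 2.3.5]{Zh10}.
\end{proof}

\section{Comparison with the N\'eron--Tate height}
In this section $A$ and $d$ are arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Put $N=p_1^*\bar L+p_2^*\bar L$. The bundles $N\pm\bar Q=(p_1\pm p_2)^*\bar L$ are nef, and $V\times V$ is effective. By \eqref{eq:domination},
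\begin{align*}
\bigl|\bar Q^{2d+1}\cdot[V\times V]\bigr|&\leq N^{2d+1}\cdot[V\times V]\\
&=2\binom{2d+1}{d}(d+1)\deg_L(V)^2\,h_{\bar L}(V).
\end{align*}
Dividing by $(2d+1)!$ and using Theorem~\ref{thm:gu} gives the inequality.

Now let $V=B+x$, where $B\subset A$ is an abelian subvariety of dimension $d$. By Poincar\'e reducibility, we may take $x$ in the orthogonal complement of $B$ with respect to $L$. Then $\bar Q$ is trivial on $B\times\{x\}$ as an adelic $\Q$-line bundle.

Identify $V$ with $B$ by translation. The restriction of $\bar L$ to $V$ becomes $\bar L|_B$ plus the pullback of a class of degree $\hat h_L(x)$ on the base. Since $B$ has height zero, $h_{\bar L}(V)=\hat h_L(x)$. In the same way, the restriction of $\bar Q$ to $V\times V$ becomes $\bar Q|_{B\times B}$ plus the pullback of a class of degree $2\hat h_L(x)$.

We have $\bar Q^{2d+1}\cdot[B\times B]=0$, because $[-1]\times\mathrm{id}$ negates $\bar Q$. The Poincar\'e bundle of $B$ has Euler characteristic $(-1)^d$, and the polarization defined by $L|_B$ has degree $(\deg_L(B)/d!)^2$. Riemann--Roch therefore gives
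\[
\deg\bigl(Q^{2d}\cdot[B\times B]\bigr)=(-1)^d(2d)!\Bigl(\frac{\deg_L(B)}{d!}\Bigr)^2.
\]
Substituting in Theorem~\ref{thm:gu}, we obtain
\[
\hBB(\Ce(V))=2\Bigl(\frac{\deg_L(V)}{d!}\Bigr)^2h_{\bar L}(V).
\]
This is nonzero when $x$ is not torsion, so the constant cannot be lowered.
\end{proof}

\end{document}
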